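\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[super,compress]{cite}
\begin{document}

\title{The Lorentz Structure of Leptonic Tau Decay\\ from Relic Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collider data give no lower limit on the $V-A$ coupling in $\tau\to\ell\nu\bar\nu$. We show that, for Dirac neutrinos and a standard thermal history below $320$~MeV, the measured radiation density of the universe restricts eight of the ten possible couplings. The six chirality-changing ones account for less than $10^{-3}$ of the decays. With the measured Michel parameter $\xi$, we obtain $|g^V_{LL}|>0.97$ for both $\ell=e$ and $\ell=\mu$, and relations that the super tau-charm facility can test.

\medskip\noindent
{\it Keywords:} Tau properties; Michel parameters; Dirac neutrinos; dark radiation.
\end{abstract}

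\section{Advantages of a thermal $\tau$ sample}

The leptonic decays of the $\tau$ offer a clean test of the charged current of the third family. The general local interaction that conserves lepton number has ten complex couplings $g^n_{\epsilon\omega}$, and the Standard Model corresponds to $g^V_{LL}=1$.\cite{FGJ,PichReview} For the muon, $|g^V_{LL}|>0.960$ (90\% C.L.) follows from the decay spectrum, the electron polarization and inverse muon decay.\cite{PDG}

The last two ingredients are essentially missing for the $\tau$. As emphasized in a recent overview of the super tau-charm facility (STCF),\cite{PichSTCF} the data do not fix how a left-handed $\tau$ decays. A pure $g^S_{RL}$ interaction gives the same spectrum as $V-A$, with the opposite daughter polarization. Belle has measured this polarization for $\tau\to\mu$, but its result, $\xi'=0.22\pm0.94\pm0.42$, still covers the physical range.\cite{BelleXi} Radiative decays are not yet more restrictive.\cite{BelleRad} The STCF could reach $\Delta\xi'=0.006$,\cite{PichSTCF} but even then $g^S_{LL}$ would remain free. It differs from $g^V_{LL}$ only in the helicities of the undetected neutrinos.

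The early universe is sensitive to those helicities. At temperatures near $200$~MeV, thermal $\tau$ leptons decayed fast enough to populate right-handed neutrino states, even with a small branching fraction. These neutrinos would add to the effective number of species, $N_{\rm eff}$. The combination of ACT, Planck and baryon-acoustic-oscillation data gives\cite{ACT}
\begin{equation}\label{eq:limit}
\Delta N_{\rm eff}<0.17\qquad(95\%\ {\rm C.L.}).
\end{equation}

Limiting the interactions of right-handed neutrinos in this way is an old idea.\cite{SOS} It has been developed for four-neutrino operators and decaying mediators,\cite{LRX} and for gauge-invariant effective operators.\cite{Biswas} Thermal $\tau$ decays have been studied as a source of axions.\cite{Axions} Chirality-changing couplings in muon decay have also been constrained through the naturalness of neutrino masses.\cite{Naturalness}

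Here we turn Eq.~(\ref{eq:limit}) into limits on the $\tau$ decay couplings themselves, which to our knowledge has not been done before. We count only the decay and its inverse. No extrapolation above $m_\tau$, electroweak completion or naturalness argument is needed. Table~\ref{tab:results} compares the outcome with the laboratory limits.

\begin{table}[tbh]\centering
\caption{Laboratory limits for $\tau\to\mu$ (95\% C.L.)\cite{PDG,PichSTCF} and the limits derived here, which apply to both leptonic modes and use 95\% C.L. inputs. Starred entries rely on the kinetic-equilibrium approximation of Sec.~\ref{sec:pairs}.}
\label{tab:results}
\medskip
\begin{tabular}{ccc@{\qquad}ccc}\toprule
 & Laboratory & This work & & Laboratory & This work\\ \midrule
$|g^S_{RL}|$ & $\le2$ & $<0.064$ & $|g^T_{LR}|$ & $<0.079$ & $<0.019$\\
$|g^V_{RL}|$ & $<0.52$ & $<0.032$ & $|g^S_{LL}|$ & $\le2$ & $<0.064^*$\\
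$|g^T_{RL}|$ & $<0.51$ & $<0.019$ & $|g^V_{RR}|$ & $<0.18$ & $<0.032^*$\\
$|g^S_{LR}|$ & $<0.95$ & $<0.064$ & $|g^S_{RR}|$ & $<0.72$ & $<0.44^*$\\
$|g^V_{LR}|$ & $<0.12$ & $<0.032$ & $|g^V_{LL}|$ & $\le1$ & $>0.97^*$\\ \bottomrule
\end{tabular}
\end{table}

These limits rest on two hypotheses.
\begin{enumerate}
\item Lepton number is conserved, as in the usual analysis, and the right-handed neutrinos are the light Dirac partners of the active ones. They redshift as free radiation below $T=10$~MeV.
\item The universe followed the standard radiation-dominated history from $T\simeq320$~MeV downwards. The earlier history and the initial $\nu_R$ abundance are arbitrary.
\end{enumerate}
The first hypothesis is essential. For Majorana neutrinos the right-handed fields describe no new states,\cite{LL} and our argument gives no limit.

\section{Right-Handed Neutrinos in $\tau$ Decay}

\subsection{Classification of the couplings}

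We use the standard Hamiltonian\cite{FGJ,PichReview}
\begin{equation}\label{eq:H}
{\cal H}=\frac{4G_{\ell\tau}}{\sqrt2}\sum_{n,\epsilon,\omega}g^n_{\epsilon\omega}\,
\big[\bar\ell_\epsilon\Gamma^n(\nu_\ell)_\sigma\big]\big[(\bar\nu_\tau)_\lambda\Gamma_n\tau_\omega\big],
\qquad n=S,V,T.
\end{equation}
Scalar, vector and tensor couplings carry the weights $\frac14|g^S|^2$, $|g^V|^2$ and $3|g^T|^2$, respectively. The ten weights add up to one.

A vector bilinear connects equal chiralities, while a scalar or tensor bilinear connects opposite ones. The operators therefore fall into four classes according to the neutrino chiralities, with total weights
\begin{equation}\label{eq:classes}
\begin{aligned}
\nu_{\tau L},\ \nu_{\ell L}:&\quad Q_0=|g^V_{LL}|^2+\tfrac14|g^S_{RR}|^2,\\
\nu_{\tau R},\ \nu_{\ell L}:&\quad Q_A=|g^V_{LR}|^2+\tfrac14|g^S_{RL}|^2+3|g^T_{RL}|^2,\\
\nu_{\tau L},\ \nu_{\ell R}:&\quad Q_B=|g^V_{RL}|^2+\tfrac14|g^S_{LR}|^2+3|g^T_{LR}|^2,\\
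\nu_{\tau R},\ \nu_{\ell R}:&\quad Q_2=|g^V_{RR}|^2+\tfrac14|g^S_{LL}|^2.
\end{aligned}
\end{equation}
Different classes do not interfere. The operators that emit exactly one right-handed neutrino are those with $\epsilon\ne\omega$. We call their total weight $Q_1=Q_A+Q_B$.

Let $m=m_\tau$, $r=m_\ell/m$ and $\Gamma_0=G_{\ell\tau}^2m^5/(192\pi^3)$. The leptonic width is $\Gamma_0$ for $\ell=e$ and $\Gamma_0\,(0.9726+0.217\,\eta)$ for $\ell=\mu$, where\cite{PichReview}
\begin{equation}\label{eq:eta}
\eta=\tfrac12{\rm Re}\big[g^V_{LL}g^{S*}_{RR}+g^V_{RR}g^{S*}_{LL}
+g^V_{LR}(g^S_{RL}+6g^T_{RL})^*+g^V_{RL}(g^S_{LR}+6g^T_{LR})^*\big].
\end{equation}
The measured widths and $\eta_{\tau\to\mu}=0.094\pm0.073$ give\cite{PDG} $\Gamma_0\ge3.85\cdot10^{-13}$~GeV for both modes.

Since $|g^S+6g^T|^2\le16\,(\frac14|g^S|^2+3|g^T|^2)$, the contributions of the separate classes to Eq.~(\ref{eq:eta}) satisfy
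\begin{equation}\label{eq:etabound}
|\eta_{A,B}|\le Q_{A,B},\qquad |\eta_2|\le Q_2/2.
\end{equation}

\subsection{Neutrino spectrum}

We need a lower bound on the $\nu_R$ spectrum that holds for any mixture of couplings within a class. Let $P$, $l$, $k$ and $k'$ be the momenta of the $\tau$, the charged daughter, the $\nu_R$ and the other neutrino. Define
\[
x=\frac{2P\cdot k}{m^2},\qquad q=l+k',\qquad w=\frac{m_\ell^2}{q^2}=\frac{r^2}{1-x}.
\]
The spin-summed squared amplitude is a linear combination of $(P\cdot k)(l\cdot k')$, $(P\cdot k')(l\cdot k)$, $(P\cdot l)(k\cdot k')$ and $m\,m_\ell\,k\cdot k'$. The phase space of the $(l,k')$ pair supplies a factor $1-w$, and its angular average gives
\begin{equation}
\langle l^\alpha k'^\beta\rangle=\frac{1-w}{12}\big[(1-w)\,q^2g^{\alpha\beta}+2(1+2w)\,q^\alpha q^\beta\big].
\end{equation}
The second and third structures then have the same shape in $x$. For a class of weight $Q$ and interference parameter $\eta_Q$, the spectrum is
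\begin{equation}\label{eq:spectrum}
\frac{d\Gamma}{dx}=\Gamma_0\,x^2(1-w)^2\Big\{Q\Big[12(1-\rho_\nu)(1-x)+\frac43\rho_\nu(3-x)(1+2w)\Big]+12\,r\,\eta_Q\Big\}.
\end{equation}

The parameter $\rho_\nu$ is the analogue of Michel's $\rho$ for the neutrino, and it lies in $[0,1]$. To see this, use a Fierz transformation to put the $\nu_R$ in the same bilinear as the $\tau$. Scalar, vector and tensor bilinears then give $\rho_\nu=0$, $\frac34$ and $1$, respectively. After the angular average they interfere only through the last term of Eq.~(\ref{eq:spectrum}).

For $x\le\frac34$, both $12(1-x)$ and $\frac43(3-x)$ are at least $3$. In the muon mode, $12r<0.72$ and $(1-w)^2>0.97$ on this interval. With Eq.~(\ref{eq:etabound}), we find for either daughter
\begin{equation}\label{eq:envelope}
\frac{d\Gamma}{dx}\ \ge\ 2.2\,Q\,\Gamma_0\,x^2,\qquad 0\le x\le\frac34.
\end{equation}

\section{Relic Abundance}

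\subsection{Kinetic equation}

We first consider the classes $A$ and $B$, with $Q_2=0$. Every reaction then involves a single $\nu_R$, and all other participants are in equilibrium. Denote the scale factor by $R(t)$ and write $f_0(y)=1/(e^y+1)$. By detailed balance, the occupation number at fixed comoving momentum $Rp$ obeys
\begin{equation}\label{eq:boltzmann}
\dot f=\Gamma_{\rm in}(1-f)-\Gamma_{\rm in}\,e^{p/T}f=\gamma\,\big[f_0(p/T)-f\big],
\qquad \gamma=(1+e^{p/T})\,\Gamma_{\rm in}.
\end{equation}
Any further reaction of a single $\nu_R$ with the plasma only increases $\gamma$. The antiparticle obeys the same equation.

We treat the $\nu_R$ as a test gas. Its energy, a few per cent of the total, is allowed for in the expansion rate below. The heat that it draws from the plasma would slightly cool the active neutrinos and raise $\Delta N_{\rm eff}$. We also neglect oscillations among the $\nu_R$ flavours, since $\Delta m^2/(2pH)\lesssim0.2$ for typical momenta at $T\ge140$~MeV.

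Let $t_f$ be the time at which $T=10$~MeV, and define $D(t)=\int_t^{t_f}\gamma\,dt'$. The solution of Eq.~(\ref{eq:boltzmann}) is
\begin{equation}\label{eq:solution}
f(t_f)=f(t_0)\,e^{-D(t_0)}+\int_{t_0}^{t_f}f_0(p/T)\;d\big(e^{-D(t)}\big).
\end{equation}
Entropy conservation gives $RT\propto g_s^{-1/3}$, which increases with time. Hence $f_0(p/T)$ also increases with time at fixed $Rp$.

Choose times $t_1<t_2<\dots$, and let $f_k$ be the equilibrium occupation at $t_k$. In Eq.~(\ref{eq:solution}) we drop the initial population and replace $f_0(p/T)$ by the step function that lies below it. This gives
\begin{equation}\label{eq:steps}
f(t_f)\ \ge\ f_1\big(1-e^{-D(t_1)}\big)+\sum_{k\ge2}(f_k-f_{k-1})\big(1-e^{-D(t_k)}\big).
\end{equation}
Nothing has been assumed about the shape of $f$.

We now divide the resulting energy density by that of one active neutrino flavour, using $g_s(t_f)=10.75$. With $g_k=g_s(t_k)$, $y=p/T$ evaluated at $t_k$, and $D_k(y)=D(t_k)$,
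\begin{equation}\label{eq:Neff}
\Delta N_{\rm eff}\ \ge\ \sum_k\Big(\frac{10.75}{g_k}\Big)^{4/3}\frac{120}{7\pi^4}
\int_0^\infty\! dy\,y^3\big[f_0(y)-f_0(\lambda_ky)\big]\big(1-e^{-D_k(y)}\big).
\end{equation}
Here $\lambda_1=\infty$ and $\lambda_k=(g_{k-1}/g_k)^{1/3}$ for $k\ge2$.

\subsection{Production rate}

Thermal $\tau^-$ leptons with energies in $dE$ produce $m|\mathbf P|f_\tau\,dE\,d\Gamma/\pi^2$ decays per unit volume and time, before Pauli blocking. At fixed $x$, the neutrino momentum $p$ in the plasma frame has a flat distribution of height $1/(x|\mathbf P|)$. A given $p$ can be reached when
\begin{equation}
E\ge E_{\min}=\frac px+\frac{m^2x}{4p}.
\end{equation}
Dividing by the density of states $p^2/(2\pi^2)$, we obtain the decay contribution
\begin{equation}\label{eq:Gin}
\Gamma_{\rm in}^{\rm dec}=\frac{2m}{p^2}\int\frac{dx}{x}\,\frac{d\Gamma}{dx}\int_{E_{\min}}^\infty dE\;f_\tau(E)\,\big\langle(1-f_\ell)(1-f_{\nu'})\big\rangle .
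\end{equation}

For $x\le\frac34$, the other two daughters share an energy
\[
E-p\ \ge\ E_{\min}-p\ \ge\ m\sqrt{1-x}\ \ge\ m/2.
\]
The function $\ln(1-f_0)$ is increasing and concave. The blocking factor is therefore smallest when one daughter takes all of this energy, and it is at least $\frac12(1+e^{-m/2T})^{-1}$. Moreover, $f_\tau\ge e^{-E/T}/(1+e^{-m/T})$.

For $T\le251$~MeV, the last integrand in Eq.~(\ref{eq:Gin}) thus exceeds $0.48\,e^{-E/T}$. Inserting Eq.~(\ref{eq:envelope}),
\begin{equation}\label{eq:gamma}
\gamma\ \ge\ \frac{2CmT}{p^2}\,(1+e^{p/T})\int_0^{3/4}dx\;x\,e^{-E_{\min}/T},
\qquad C=0.48\cdot2.2\,Q\,\Gamma_0.
\end{equation}
Since $E_{\min}>p$, the right-hand side increases with $T$ at fixed $p$. For $t\ge t_k$ we may therefore replace $T$ by the lower temperature $T'=T_kR(t_k)/R(t)$. Then $y=p/T'$ is constant, and $z=m/T'$ grows in proportion to $R$, so that $dt=dz/(zH)$.

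The expansion rate is $H=1.66\sqrt{g_\rho}\,T^2/M_{\rm Pl}$, with $M_{\rm Pl}=1.22\cdot10^{19}$~GeV. The combination $g_\rho\,g_s^{-4/3}$ is proportional to the energy density times $R^4$. It grows with time and reaches $0.453$ at $t_f$. Hence
\begin{equation}\label{eq:Hubble}
H\le\frac{h_k}{z^2},\qquad h_k=1.15\,g_k^{2/3}\,\frac{m^2}{M_{\rm Pl}}.
\end{equation}
We have raised the coefficient from $1.12$ to $1.15$ to allow for the $\nu_R$ energy.

The time integral starts at $z_k=m/T_k$ and ends beyond $z=177$, which can be replaced by infinity. Equations~(\ref{eq:gamma}) and (\ref{eq:Hubble}) give
\begin{equation}
D_k(y)\ \ge\ \frac{2C(1+e^y)}{h_k\,y^2}\int_0^{3/4}dx\;x\,e^{-y/x}\int_{z_k}^\infty dz\;z^2e^{-\kappa z^2},
\qquad\kappa=\frac{x}{4y}.
\end{equation}
We integrate once by parts in $z$ and use the Mills-ratio inequality
\[
\int_{z_k}^\infty e^{-\kappa z^2}dz\ \ge\ \frac{z_k\,e^{-\kappa z_k^2}}{1+2\kappa z_k^2}.
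\]
Since $\kappa\le3/(16y)$, this leaves a single elementary integrand:
\begin{equation}\label{eq:depth}
D_k(y)\ \ge\ \frac{4Cz_k(1+e^y)}{h_k\,y}\Big(1+\frac{8y}{8y+3z_k^2}\Big)
\int_0^{3/4}dx\,\exp\Big(-\frac yx-\frac{z_k^2x}{4y}\Big).
\end{equation}

\subsection{Limit on single emission}

We take four steps across the QCD crossover. The values of $g_s$ come from the lattice equation of state,\cite{Borsanyi} interpolated at $200$~MeV and rounded upwards. Table~\ref{tab:depth} lists the right-hand side of Eq.~(\ref{eq:depth}) for $Q=10^{-3}$. Its last column gives the terms of Eq.~(\ref{eq:Neff}), evaluated with unit steps in $y$ and omitting $y>10$.

\begin{table}[tbh]\centering\footnotesize
\caption{Lower bounds on $D_k(y)$ for $Q=10^{-3}$, rounded down, and the resulting contributions to $\Delta N_{\rm eff}$. The bounds on $D_k$ are proportional to $Q$.}
\label{tab:depth}
\medskip\setlength{\tabcolsep}{3.5pt}
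\begin{tabular}{cc|cccccccccc|c}\toprule
$T_k$ (MeV)&$g_k$&$y=1$&2&3&4&5&6&7&8&9&10&$\Delta N_{\rm eff}$\\ \midrule
251&45.1&2.7&4.3&4.1&3.2&2.2&1.5&1.0&0.68&0.45&0.29&0.131\\
200&37.5&0.45&0.93&1.3&1.3&1.1&0.92&0.68&0.48&0.34&0.23&0.025\\
158.5&27.8&0.04&0.10&0.22&0.33&0.38&0.36&0.31&0.25&0.19&0.14&0.022\\
141.3&22.9&0.01&0.02&0.06&0.12&0.16&0.18&0.17&0.15&0.12&0.10&0.009\\ \bottomrule
\end{tabular}
\end{table}

Let ${\cal N}(Q)$ denote the lower bound obtained from Eqs.~(\ref{eq:Neff}) and (\ref{eq:depth}). The table gives ${\cal N}(10^{-3})\ge0.187$, above the observational limit. A $3\%$ increase of all the $g_k$ would lower this value by about $5\%$ and leave the conclusion unchanged.

The classes $A$ and $B$ populate different flavours, so their contributions add. The function ${\cal N}$ is increasing and concave, and it vanishes at the origin. Therefore
\[
\Delta N_{\rm eff}\ \ge\ {\cal N}(Q_A)+{\cal N}(Q_B)\ \ge\ {\cal N}(Q_A+Q_B),
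\]
and Eq.~(\ref{eq:limit}) implies, for each leptonic mode,
\begin{equation}\label{eq:Q1}
\boxed{\,Q_1<10^{-3}\,}.
\end{equation}
This limit is conservative. We have discarded all scattering reactions and all decays with $x>\frac34$, and have taken the least favourable spectrum and Pauli factors.

\subsection{Pair emission}\label{sec:pairs}

The couplings $g^V_{RR}$ and $g^S_{LL}$ create $\nu_{\tau R}$ and $\bar\nu_{\ell R}$ together. The kinetic equation is then nonlinear, and Eq.~(\ref{eq:steps}) no longer follows. For this class we use the standard integrated Boltzmann equation.\cite{GG} It assumes that, while coupled, both flavours have Fermi distributions at the plasma temperature with a common chemical potential $\mu\le0$. This is an approximation, and we do not claim an inequality independent of it.

The number density $n$ of each helicity state obeys
\begin{equation}
\frac{d(R^3n)}{dt}\ \ge\ R^3\,W\big(1-e^{2\mu/T}\big),\qquad
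W=0.24\cdot0.86\,Q_2\Gamma_0\,\frac{m^2T}{\pi^2}\,K_1(m/T).
\end{equation}
The factor $0.86$ bounds the partial width in units of $Q_2\Gamma_0$, by Eq.~(\ref{eq:etabound}). The factor $0.24$ bounds the statistical factors, by the same concavity argument as before, now for three daughters sharing an energy $E\ge m$.

Let $n_{\rm eq}(T)=3\zeta(3)T^3/(4\pi^2)$. For $\mu\le0$ one has $e^{\mu/T}\le n/n_{\rm eq}(T)$. We start at $T_*=316$~MeV, where\cite{Borsanyi} $g_s=50.7$ and $z_*=5.62$, and again replace $T$ by $T'$. As long as $u=n/n_{\rm eq}(T')$ is below one, it satisfies
\begin{equation}
\dot u\ \ge\ 0.229\,Q_2\Gamma_0\,z^2K_1(z)\,(1-u^2).
\end{equation}
Using Eq.~(\ref{eq:Hubble}) and $\int_{z_*}^\infty z^3K_1(z)\,dz\ge z_*^3K_2(z_*)=0.462$, we get
\begin{equation}
u(t_f)\ \ge\ \tanh\big(1.0\cdot10^4\,Q_2\big).
\end{equation}
The mean energy per particle is at least $3T'$, compared with $3.151\,T'$ for a full Fermi distribution at $T'$. The two flavours therefore contribute
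\begin{equation}\label{eq:pairs}
\Delta N_{\rm eff}\ \ge\ 2\cdot\frac{3}{3.151}\Big(\frac{10.75}{50.7}\Big)^{4/3}\tanh\big(10^4Q_2\big)
=0.24\,\tanh\big(10^4Q_2\big).
\end{equation}

This already exceeds $0.18$ at $Q_2=10^{-4}$. To leave a factor of ten for departures from kinetic equilibrium, we quote only
\begin{equation}\label{eq:Q2}
Q_2<10^{-3}.
\end{equation}
At that value the argument of the hyperbolic tangent is ten, so the conclusion depends little on the assumed shape of the distributions.

When all classes are present, we use Eqs.~(\ref{eq:Q1}) and (\ref{eq:Q2}) together. The additional reactions drive the $\nu_R$ towards the same equilibrium. Moreover, Eq.~(\ref{eq:pairs}) places $Q_2$ an order of magnitude below the value of $Q_1$ tested in Table~\ref{tab:depth}. We neglect the effect of such a small admixture on Eq.~(\ref{eq:Q1}).

\section{Lorentz Structure}

\subsection{Limits on the couplings}

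Equations~(\ref{eq:classes}), (\ref{eq:Q1}) and (\ref{eq:Q2}) give eight of the entries in Table~\ref{tab:results}. The remaining couplings, $g^V_{LL}$ and $g^S_{RR}$, emit only active neutrinos. The laboratory data separate them, because they give $\xi=+1$ and $\xi=-1$, respectively.

Write $Q_R=Q_1+Q_2<2\cdot10^{-3}$. Since $|\xi|\le3$ for any interaction,
\begin{equation}
\xi=|g^V_{LL}|^2-\tfrac14|g^S_{RR}|^2+\xi_RQ_R,\qquad|\xi_R|\le3.
\end{equation}
Combining this with $Q_0+Q_R=1$, we find
\begin{equation}\label{eq:VLL}
|g^V_{LL}|^2\ \ge\ \frac{1+\xi}{2}-2Q_R,\qquad
\frac14|g^S_{RR}|^2\ \le\ \frac{1-\xi}{2}+Q_R.
\end{equation}
The measured values are\cite{PDG} $\xi_{\tau\to\mu}=1.030\pm0.059$ and $\xi_{\tau\to e}=0.994\pm0.040$. Both exceed $0.91$ by more than two standard deviations, so that in both modes
\begin{equation}
\boxed{\,|g^V_{LL}|>0.97\,},\qquad|g^S_{RR}|<0.44.
\end{equation}
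Under our hypotheses, the $V-A$ structure is thus established for the $\tau$ about as well as laboratory experiments establish it for the muon.

The conclusion survives with the weaker Planck limit, $\Delta N_{\rm eff}<0.30$.\cite{Planck} Multiplying the $D_k$ in Table~\ref{tab:depth} by ten gives ${\cal N}(10^{-2})\ge0.32$. The calculation of Sec.~\ref{sec:pairs}, started at $200$~MeV, gives $\Delta N_{\rm eff}>0.35$ for $Q_2=10^{-2}$. Then $Q_R<0.02$, and Eq.~(\ref{eq:VLL}) still yields $|g^V_{LL}|>0.95$.

\subsection{Michel parameters at the STCF}

Several observables depend only on the six couplings in $Q_1$. Introduce the usual bilinear combinations\cite{FGJ,PDG}
\begin{equation}
\begin{aligned}
a,\,a'&=16\big(|g^V_{RL}|^2\pm|g^V_{LR}|^2\big)+|g^S_{RL}+6g^T_{RL}|^2\pm|g^S_{LR}+6g^T_{LR}|^2,\\
c,\,c'&=\tfrac12\big(|g^S_{RL}-2g^T_{RL}|^2\pm|g^S_{LR}-2g^T_{LR}|^2\big).
\end{aligned}
\end{equation}
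They satisfy $a+6c=16\,Q_1$, $|a'|\le a$ and $|c'|\le c$. In terms of them,
\begin{equation}
\rho-\frac34=-\frac{3(a-2c)}{64},\quad
\xi'-\xi=\frac{a'-10c'}{8},\quad
\xi''-1=\frac{a-10c}{8},\quad
\Big|\frac{\alpha'}{A}\Big|\le\frac a{16}.
\end{equation}
The moduli of these four quantities are at most $\frac34Q_1$, $\frac{10}3Q_1$, $\frac{10}3Q_1$ and $Q_1$, respectively. Table~\ref{tab:STCF} shows the resulting limits. For the three polarization parameters they are tighter than the projected STCF errors, and they also apply to $\tau\to e$, where the daughter does not decay.

\begin{table}[tbh]\centering
\caption{Limits implied by Eq.~(\ref{eq:Q1}), and the assumed ($\rho$) or projected STCF uncertainties for $\tau\to\mu$.\cite{PichSTCF}}
\label{tab:STCF}
\medskip
\begin{tabular}{ccc}\toprule
Quantity&This work&STCF uncertainty\\ \midrule
$|\rho-\frac34|$&$<0.0008$&$0.001$\\
$|\xi'-\xi|$&$<0.0034$&$0.006$\\
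$|\xi''-1|$&$<0.0034$&$0.03$\\
$|\alpha'/A|$&$<0.001$&$0.014$\\ \bottomrule
\end{tabular}
\end{table}

In particular, the probability of a right-handed daughter satisfies
\begin{equation}
\frac{1-\xi'}{2}\ \le\ \frac{1-\xi}{2}+\frac53\,Q_1\ <\ 0.05.
\end{equation}
The direct Belle limit is $1.23$ (90\% C.L.).\cite{BelleXi}

These relations give the STCF polarization measurements an additional purpose. Within the local four-fermion description, a violation of Table~\ref{tab:STCF} would require either neutrinos that are not light Dirac particles or a non-standard cosmology below $320$~MeV. The parameters $\eta$, $\beta'/A$ and $1-\xi$ receive contributions from $g^S_{RR}$, to which $N_{\rm eff}$ is insensitive. They remain the natural targets for a search with Dirac neutrinos.

\section{Summary}

The radiation density of the universe supplies the information on neutrino helicities that $\tau$ decay experiments lack. For Dirac neutrinos and a standard history below $320$~MeV, a momentum-dependent kinetic inequality limits the six chirality-changing couplings to a total weight below $10^{-3}$. The usual integrated Boltzmann equation gives the same limit, with a wide margin, for the two couplings that emit a pair of right-handed neutrinos. The limits on $g^S_{LL}$, $g^S_{RL}$, $g^V_{RL}$ and $g^T_{RL}$, which govern the non-standard decays of a left-handed $\tau$, improve by factors of $16$ to $31$, and we obtain $|g^V_{LL}|>0.97$. These results are conditional on the two stated hypotheses. They do not replace the direct STCF measurements, which would test those hypotheses.

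\end{document}
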